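\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\plane}{{\mathbb P}^{2}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\divi}{{\rm div}}

\begin{document}

\title[Indecomposability of the Ma--Sato cycles]{A short proof of indecomposability for the Ma--Sato cycles on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $3\leq r\leq 17$, Ma and Sato found an explicit family of higher Chow cycles of type $(2,1)$
on $K3$ surfaces of generic Picard rank $r$, and showed that its very general member has non-torsion indecomposable part.
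We give a short proof of their theorem which treats all $r$ at once and uses neither degenerations nor regulators.
If the theorem failed, a logarithmic $2$-form would confine the period vector and its first derivatives
to a space of dimension $3$. But they span a space of dimension $21-r$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $X$ be a smooth complex projective surface.
Elements of Bloch's higher Chow group $\CH^2(X,1)$ (\cite{Bl}) are easy to write down:
two rational curves meeting at two points already give one.
It is harder to decide whether such a cycle $\xi$ has nonzero image $\xi_{ind}$ in
\begin{equation*}
\CH^2(X,1)_{ind}={\rm Coker}\bigl(\Pic(X)\otimes_{\Z}\C^{\ast}\to \CH^2(X,1)\bigr).
\end{equation*}
For $K3$ surfaces this question was studied by M\"uller-Stach \cite{Mu1}, Chen--Lewis \cite{CL},
Chen--Doran--Kerr--Lewis \cite{CDKL} and others.
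Explicit families in middle Picard rank were first obtained by Ma and Sato \cite{MaS}.
Our aim is to give a short proof of their theorem.

Their cycles live on the $K3$ surface $X$ attached to a plane sextic with two marked nodes $q_1,q_2$.
The line $\overline{q_1q_2}$ and the node $q_1$ give $(-2)$-curves $Z_0$ and $Z_1$ on $X$ which meet at two points,
and hence a cycle $\xi$ supported on $Z=Z_0+Z_1$.
For each $3\leq r\leq 17$, Ma and Sato carry this out over a parameter space $\hat{U}$ of marked sextics.
The resulting family $(\X,\iota)\to\hat{U}$ of $K3$ surfaces with involution has generic Picard rank $r$
and dominates a moduli space of dimension $20-r$.
The details are recalled in \S\ref{sec: sextic}.

\begin{theorem}[Ma--Sato]\label{thm: intro}
Let $3\leq r\leq 17$. For very general $u\in\hat{U}$,
the class $(\xi_u)_{ind}$ has infinite order in $\CH^2(\X_u,1)_{ind}$.
\end{theorem}

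The proof in \cite{MaS} is a descending induction on $r$.
It needs a degeneration of each family to the next one, simultaneous resolution, and a limit argument for normal functions.
It starts from the case $r=18$, which Sato \cite{Sa} had settled by means of Picard--Fuchs operators.
Sreekantan \cite{Sr1}, \cite{Sr2} treats a wider class of cycles on double planes by computing
a boundary in the localization sequence, and Asakura \cite{As2} argues similarly for elliptic surfaces.
That method requires, in each family, a special member on which the supporting curve breaks up,
together with a study of the cycle near that member.

Our proof takes place at a general point of the parameter space, and it is a dimension count.
If the theorem fails, a multiple of $\xi-\iota_{\ast}\xi$ is the tame symbol of an element of $K_2$.
Taking $d\log$ of this element, we get a closed $2$-form $\Theta$ on the total space with logarithmic poles along $Z$.
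On the fibers it equals $g\omega$, where $\omega$ is the holomorphic $2$-form and $g$ is a function.
Thus $\Theta/g$ extends $\omega$ to the total space, and the derivatives of the periods of $\omega$ are computed by
\begin{equation*}
d(\Theta/g)=-g^{-2}\,dg\wedge\Theta .
\end{equation*}
The only poles of $dg\wedge\Theta$ are poles of order $\leq 2$ along $Z$.
So $\omega$ and its first derivatives all come from $H^0(K_X+2Z)$, which has dimension at most $3$.
This forces $21-r\leq 3$.
The type of the sextic plays no role, and the same proof gives a more general statement (Theorem \ref{thm: nontrivial}).

The closest precursor of this argument is the criterion of M\"uller-Stach \cite{Mu1}, which follows an idea of Griffiths.
It reduces indecomposability to the nondegeneracy of a cup product between logarithmic $2$-forms and Kodaira--Spencer classes,
which he checks in examples with Jacobian rings.
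Logarithmic forms coming from $K_2$ are also studied by Asakura--Saito \cite{AS} and,
on elliptic surfaces, by Asakura \cite{As1}.
The use of $\iota$ to discard decomposable cycles is taken from \cite{MaS}.
What we add is the division by $g$, which replaces the cup product computation by a count of sections.

In \S\ref{sec: K3} and \S\ref{sec: CH21} we collect standard facts on periods and on higher Chow cycles.
In \S\ref{sec: sextic} we describe the families, and in \S\ref{sec: proof} we prove Theorem \ref{thm: intro}.
The last section is not needed for this proof.
There we recover the case $r=18$, and prove the rank $2$ statement sketched in a remark of \cite{MaS}.

\section{Families of $K3$ surfaces}\label{sec: K3}

A \textit{family of $K3$ surfaces} is a smooth projective morphism $\X\to S$ with $K3$ fibers,
where $S$ is a smooth irreducible complex algebraic variety.
A subscript $u$ denotes restriction to the fiber over $u\in S$.
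A property holds for \textit{very general} $u$ if it holds outside countably many proper closed subvarieties.

\subsection{Derivatives of periods}\label{ssec: period}

We call the generic rank $d$ of the local period map the \textit{number of moduli} of the family.
It is unchanged if we shrink $S$, or replace $S$ by an irreducible variety \'etale over it.
After shrinking $S$, we fix a nowhere vanishing relative $2$-form $\omega$.
With $\nabla$ the Gauss--Manin connection, put
\begin{equation*}
V_u=\C[\omega_u]+\{\,\nabla_v[\omega] \mid v\in T_uS\,\}\;\subset\; H^2(\X_u,\C).
\end{equation*}

\begin{lemma}\label{lem: injective}
There is a point $u\in S$ such that $\dim V_u=d+1$ and the restriction map
$V_u\to H^2(\X_u-D,\C)$ is injective for every divisor $D\subset\X_u$.
\end{lemma}

\begin{proof}
We trivialize the cohomology over a small ball in $S$.
Each integral class $l$ gives a holomorphic function $(l,\omega)$ on this ball.
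Choose $u$ where the period map has rank $d$, and outside the zero sets of those functions $(l,\omega)$ which are not identically zero.
Then $\dim V_u=d+1$.
If $l\in\Pic(\X_u)$, then $(l,\omega)$ vanishes at $u$, hence identically, and so $l\perp V_u$.
The intersection form on $\Pic(\X_u)$ is nondegenerate, so $V_u\cap\Pic(\X_u)_{\C}=0$.
Finally, the kernel of $H^2(\X_u,\C)\to H^2(\X_u-D,\C)$ is spanned by the classes of the components of $D$.
\end{proof}

Let $\Psi$ be a local $3$-form on $\X$ and let $v\in T_uS$.
We contract $\Psi$ with a local lift of $v$, restrict the result to $\X_u$, and call it $\Psi(v)$.
This does not depend on the lift, because every $3$-form restricts to zero on $\X_u$.
Hence $\Psi\mapsto\Psi(v)$ is an $\mathcal{O}$-linear map $\Omega^3_{\X}|_{\X_u}\to K_{\X_u}$.

\begin{lemma}\label{lem: Cartan}
Let $\Omega$ be a holomorphic $2$-form on an open set $W\subset\X$ whose restriction to the fibers is $\omega$.
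Then $\nabla_v[\omega]$ restricts to the class of $(d\Omega)(v)$ in $H^2(W_u,\C)$.
\end{lemma}

\begin{proof}
Extend $v$ to a $C^{\infty}$ vector field on $S$ and lift it to $\X$.
For a short time, the flow moves a compact $2$-cycle $\gamma$ in $W_u$ through cycles $\gamma_t$ in the fibers of $W$.
By the formulas of Cartan and Stokes, the derivative of
$\int_{\gamma_t}\omega=\int_{\gamma_t}\Omega$ at $t=0$ is $\int_{\gamma}(d\Omega)(v)$.
\end{proof}

\subsection{Non-symplectic involutions}\label{ssec: involution}

Let $\iota$ be an involution of a $K3$ surface $X$ acting by $-1$ on $H^0(K_X)$.
Write $H_{\pm}$ for the $(\pm1)$-eigenlattices in $H^2(X,\Z)$, and $r$ for the rank of $H_+$.
The pairs $(X,\iota)$ of a given deformation type have a moduli space of dimension $20-r$,
which is a Zariski open set of an arithmetic quotient of the period domain of $H_-$ (\cite{Ni}, \cite{Yo}).
A nonzero class in $H_-$ is algebraic only along a hyperplane section of this domain,
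and $l-\iota^{\ast}l\in H_-$ for every class $l$.
Therefore, if a family $(\X,\iota)\to S$ dominates the moduli space, then
\begin{equation}\label{eqn: dominant}
d=20-r,\quad\textrm{and $\iota$ acts trivially on $\Pic(\X_u)$ for very general $u$.}
\end{equation}

\section{Higher Chow cycles and logarithmic forms}\label{sec: CH21}

\subsection{Cycles and tame symbols}\label{ssec: tame}

For a smooth surface $X$, the group $\CH^2(X,1)$ is the homology of the Gersten complex
\begin{equation*}
K_2(\C(X))\xrightarrow{\;T\;}\bigoplus_{D}\C(D)^{\ast}\xrightarrow{\;\divi\;}\bigoplus_{p}\Z ,
\end{equation*}
where $D$ runs over the irreducible curves and $p$ over the points of $X$ (\cite{Mu2} Corollary 5.3).
The tame symbol $T=(T_D)$ is defined on any smooth variety as follows.
Let $z$ be a local equation of a prime divisor $D$, and write $a=z^ma_0$, $b=z^nb_0$ with $a_0,b_0$ units at the generic point of $D$.
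Then
\begin{equation*}
T_D\{a,b\}=(-1)^{mn}(b_0^m/a_0^n)|_D .
\end{equation*}
A cycle is \textit{decomposable} if it lies in the image of $\Pic(X)\otimes\C^{\ast}$,
that is, if it can be represented using constant functions only.

For $\sigma=\sum_i\{a_i,b_i\}$ we put $d\log\sigma=\sum_i(da_i/a_i)\wedge(db_i/b_i)$.
This is a closed rational $2$-form.
Substituting $a=z^ma_0$ and $b=z^nb_0$ in each term, we find that at the generic point of $D$
\begin{equation}\label{eqn: residue}
d\log\sigma=\frac{dz}{z}\wedge\frac{dh}{h}+(\textrm{regular}),
\end{equation}
where $h$ is a unit with $h|_D=T_D(\sigma)$.
If $T_D(\sigma)=1$, then $h=1+zh'$ and $dz\wedge dh=z\,dz\wedge dh'$.
So in this case $d\log\sigma$ has no pole along $D$.

\subsection{Spreading out}\label{ssec: spread}

A \textit{family of cycles} on $\X\to S$ is a finite formal sum $\zeta=\sum_j(Z_j,h_j)$ of the following kind.
The $Z_j\subset\X$ are divisors, smooth over $S$, which cut out distinct irreducible curves on each fiber.
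The rational functions $h_j$ on $Z_j$ restrict to nonzero rational functions on these curves, and $\sum_j\divi(h_{j,u})=0$ for every $u$.
The next lemma is the usual comparison of a very general fiber with the geometric generic fiber (cf.~\cite{Vi} Lemma 2.1).

\begin{lemma}\label{lem: spread}
Either $\zeta_u$ is non-torsion in $\CH^2(\X_u,1)$ for very general $u$, or the following holds
after we replace $S$ by an irreducible variety \'etale over it.
There are $N\geq1$ and $\sigma\in K_2(\C(\X))$ such that
$T_{Z_j}(\sigma)=h_j^N$ for all $j$, and $T_D(\sigma)=1$ for all other prime divisors $D\subset\X$.
\end{lemma}

\begin{proof}
All the data are defined over a countable algebraically closed field $k\subset\C$; write $S=S_0\otimes_k\C$.
Let $\Sigma\subset S$ be the union of the countably many proper closed subvarieties defined over $k$.
Suppose that $N\zeta_u=0$ for some $u\notin\Sigma$ and $N\geq1$.
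The point $u$ gives an embedding $k(S_0)\to\C$.
Let $K=\C(S)$.
Both $\C$ and $\bar{K}$ are algebraically closed extensions of $k(S_0)$ whose transcendence degree is the continuum,
so they are isomorphic over $k(S_0)$.
This identifies the scheme $\X_u$ with $\X_{\bar{K}}$, compatibly with the $(Z_j,h_j)$.
Hence $N\zeta=T(\sigma)$ in the Gersten complex of $\X_{\bar{K}}$ for some $\sigma$.

The finitely many functions occurring in $\sigma$ are defined over a finite extension $K'$ of $K$.
Extension of constants is unramified along every curve, so $N\zeta=T(\sigma)$ already holds on $\X_{K'}$.
Replace $S$ by an \'etale $S$-variety with function field $K'$.
The assertion now holds for all $D$ that dominate $S$.
Only finitely many other $D$ have $T_D(\sigma)\ne1$, and we remove their images from $S$.
\end{proof}

\section{The cycles of Ma and Sato}\label{sec: sextic}

Let $B\subset\plane$ be a sextic with only nodes and ordinary triple points.
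The minimal resolution $X$ of the double plane branched over $B$ is a $K3$ surface,
and the covering transformation gives a non-symplectic involution $\iota$ of $X$.
Let $q_1,q_2$ be nodes of $B$ such that the line $L=\overline{q_1q_2}$ meets $B$ at two further distinct smooth points.
Let $Z_0\subset X$ be the strict transform of the preimage of $L$, and let $Z_1$ be the exceptional curve over $q_1$.
Both are $\iota$-stable $(-2)$-curves.

Near $q_1$, the preimage of $L$ has an equation $w^2=x^2$, and $\iota$ acts by $w\mapsto-w$.
Its two branches give two transverse intersection points $p_0,p_{\infty}$ of $Z_0$ and $Z_1$, which are exchanged by $\iota$.
The cycle of Ma and Sato is
\begin{equation}\label{eqn: xi}
\xi=(Z_0,f_0)+(Z_1,f_1),\qquad \divi(f_0)=(p_0)-(p_{\infty})=-\divi(f_1).
\end{equation}
The class $\xi_{ind}$ does not depend on the choice of $f_0,f_1$, and it changes sign if the two branches are relabeled.

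The sextics considered in \cite{MaS} are the general ones of the following types.
Here $C,C'$ are irreducible nodal cubics, $Q$ is a smooth conic, and the $L_i$ are lines.

\begin{center}
\small
\begin{tabular}{c|l|c|c}
$r$ & \quad $B$ & $q_1$ & $q_2$ \\ \hline
$3,\dots,11$ & irreducible with $r-1$ nodes & a node & another node \\
$12$ & $C+C'$ & in $C\cap C'$ & the node of $C'$ \\
$13$ & $C+Q+L_1$ & in $C\cap Q$ & in $Q\cap L_1$ \\
$14$ & $C+L_1+L_2+L_3$ & in $C\cap L_1$ & $L_2\cap L_3$ \\
$15$ & $Q+L_1+\cdots+L_4$ & $L_1\cap L_3$ & $L_2\cap L_4$ \\
$16$ & $L_1+\cdots+L_6$ & $L_1\cap L_4$ & $L_2\cap L_5$ \\
$17$ & the same, $L_4,L_5,L_6$ concurrent & $L_1\cap L_4$ & $L_2\cap L_5$ \\
$18$ & also $L_1,L_2,L_3$ concurrent & $L_1\cap L_4$ & $L_2\cap L_5$
\end{tabular}
\end{center}

Let $\tilde{U}$ parametrize these sextics together with the labels in the table,
and let $\hat{U}\to\tilde{U}$ be the \'etale double cover which labels the two branches over $q_1$.
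After passing to Zariski open sets, the double planes and their resolutions form a family $(\X,\iota)\to\tilde{U}$,
and \eqref{eqn: xi} defines a family of cycles on its pullback to $\hat{U}$.
We may work on each irreducible component of $\hat{U}$ separately.

In each case $H_+$ has rank $r$ and the family dominates the moduli space (\cite{Ma} \S\S4--9; see also \cite{MSY} for $r=16$).
Dominance is a dimension count: the sextics depend on $28-r$ parameters, and by the Torelli theorem
only countably many ${\rm PGL}_3$-orbits of them share a period point.
In view of \eqref{eqn: dominant}, the families have $d=20-r$ moduli and satisfy the following condition.
Nothing else about them is used in \S\ref{sec: proof}.

\begin{condition}\label{cond}
The family $\X\to S$ carries a fiberwise involution $\iota$ and a family of cycles $\xi=(Z_0,f_0)+(Z_1,f_1)$ such that:
\begin{enumerate}
\item on each fiber, $Z_0$ and $Z_1$ are $\iota$-stable $(-2)$-curves meeting transversely at two points $p_0,p_{\infty}$
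which are exchanged by $\iota$, and $f_0,f_1$ are as in \eqref{eqn: xi};
\item $\iota$ acts trivially on $\Pic(\X_u)$ for very general $u$.
\end{enumerate}
\end{condition}

\section{Nontriviality}\label{sec: proof}

Since $20-r\geq3$ for $r\leq17$, Theorem \ref{thm: intro} is a special case of the following.

\begin{theorem}\label{thm: nontrivial}
Suppose that $(\X,\iota,\xi)\to S$ satisfies Condition \ref{cond} and has $d\geq3$ moduli.
Then $(\xi_u)_{ind}$ is non-torsion for very general $u\in S$.
\end{theorem}

We deduce this from a criterion in which no involution appears.

\begin{theorem}\label{thm: criterion}
Let $\X\to S$ be a family of $K3$ surfaces with $d$ moduli.
Let $\zeta=\sum_j(Z_j,h_j)$ be a family of cycles on it such that some $h_j$ is nonconstant on the fibers, and put $Z=\sum_jZ_j$.
If $h^0(\X_u,\mathcal{O}(2Z_u))\leq d$ for all $u$, then $\zeta_u$ is non-torsion in $\CH^2(\X_u,1)$ for very general $u$.
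\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: nontrivial}]
Consider
\begin{equation*}
\zeta=\xi-\iota_{\ast}\xi=(Z_0,h_0)+(Z_1,h_1),\qquad h_j=f_j/(f_j\circ\iota).
\end{equation*}
Since $\iota$ exchanges $p_0$ and $p_{\infty}$, we have $\divi(h_j)=2\,\divi(f_j)\ne0$ on each fiber.
The curve $Z_u$ is connected and reduced, and $\mathcal{O}(Z_u)$ has degree $0$ on both of its components.
Hence $h^0(\mathcal{O}_{Z_u}(nZ_u))\leq1$ for every $n$.
The restriction sequences for $n=1,2$ then give
\begin{equation*}
h^0(\X_u,\mathcal{O}(2Z_u))\leq3\leq d.
\end{equation*}
By Theorem \ref{thm: criterion}, $\zeta_u$ is non-torsion for very general $u$.

For very general $u$, the involution also acts trivially on $\Pic(\X_u)\otimes\C^{\ast}$,
so it fixes every decomposable cycle.
If $N\xi_u$ is decomposable, it follows that $N\zeta_u=0$, and therefore $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
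Suppose that the conclusion fails.
We may then assume that there are $N$ and $\sigma$ as in Lemma \ref{lem: spread}.
Let $\Theta=d\log\sigma$, a closed rational $2$-form on the total space $\X$.
By \S\ref{ssec: tame}, it has no polar divisor other than the $Z_j$, so it is regular on $\X-Z$.
If $z$ is a local equation of $Z_j$, then \eqref{eqn: residue} shows that
\begin{equation}\label{eqn: log}
z\,\Theta\quad\textrm{and}\quad dz\wedge\Theta\quad\textrm{are regular at the generic point of }Z_j.
\end{equation}

The image of $\Theta$ among the relative $2$-forms is $g\omega$ for some $g\in H^0(\X,\mathcal{O}(Z))$.
If $h_j$ is nonconstant on the fibers, then by \eqref{eqn: residue}
the restriction of $\Theta$ to a general fiber has the nonzero residue $N\,dh_j/h_j$ along $Z_{j,u}$.
So $g$ has a pole along this $Z_j$, and in particular $g\ne0$.
We shrink $S$ so that $g$ does not vanish identically on any fiber.

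Now put $\Psi=dg\wedge\Theta$. This form is regular on $\X-Z$.
At the generic point of $Z_j$, write $g=g_0/z$ with $g_0$ regular. Then
\begin{equation*}
z^2\Psi=dg_0\wedge z\Theta-g_0\,dz\wedge\Theta
\end{equation*}
is regular by \eqref{eqn: log}.
Thus $\Psi$ is a global section of $\Omega^3_{\X}(2Z)$.
Choose $u$ as in Lemma \ref{lem: injective}.
We have shown that the forms $\Psi(v)$, $v\in T_uS$, belong to
\begin{equation*}
E=H^0(\X_u,K_{\X_u}(2Z_u)).
\end{equation*}
So does $g_u^2\omega_u$.

Let $W\subset\X$ be the complement of $Z$ and of the zeros of $g$, and consider the linear map
\begin{equation*}
\varphi\colon E\to H^2(W_u,\C),\qquad \theta\mapsto[\theta/g_u^2].
\end{equation*}
The form $\Theta/g$ is holomorphic on $W$ and restricts to $\omega$ on the fibers.
Since $\Theta$ is closed, $d(\Theta/g)=-\Psi/g^2$.
By Lemma \ref{lem: Cartan}, we obtain
\begin{equation}\label{eqn: key}
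[\omega_u]|_{W_u}=\varphi(g_u^2\omega_u),\qquad \nabla_v[\omega]|_{W_u}=-\varphi(\Psi(v)).
\end{equation}
Hence the restriction of $V_u$ to $W_u$ lies in $\varphi(E)$.
By Lemma \ref{lem: injective}, this restriction has dimension $d+1$.
But $K_{\X_u}$ is trivial, so $\dim E=h^0(\X_u,\mathcal{O}(2Z_u))\leq d$. This is a contradiction.
\end{proof}

The proof of Theorem \ref{thm: intro} is now complete.

\section{Two complements}\label{sec: complement}

\subsection{The case $r=18$}

The starting point of the induction in \cite{MaS}, due to Sato \cite{Sa}, follows from one more residue calculation.

\begin{proposition}\label{prop: 18}
Theorem \ref{thm: nontrivial} also holds for $d=2$.
In particular, Theorem \ref{thm: intro} holds for $r=18$.
\end{proposition}

\begin{proof}
We run the proof of Theorem \ref{thm: criterion} for $\zeta=\xi-\iota_{\ast}\xi$.
The function $g$ has poles along both $Z_0$ and $Z_1$, so $\divi(g)=F-Z$ with $F$ effective and containing neither of them.
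Before choosing $u$, we shrink $S$ so that $F_u$ and $Z_u$ have no common component,
and so that the smooth locus of the scheme $F$ is smooth over $S$.
The curve $F_u$ is nonempty, and it is disjoint from $Z_u$ because $(F_u,Z_u)=(Z_u,Z_u)=0$.

Now $\dim V_u=3\geq\dim E$.
So \eqref{eqn: key} shows that $g_u^2\omega_u$ and the $\Psi(v)$ span $E$,
and that every class in $\varphi(E)$ extends to $\X_u$.
At any point of $F_u$, the form $\omega_u\in E$ is nonzero while $g_u^2\omega_u$ vanishes.
Therefore some $\Psi(v)$ is nonzero there, and so is $dg$.
Thus $F$ is smooth along $F_u$, and hence $F_u$ is a smooth curve.

The residue of $\omega_u/g_u$ along $F_u$ is then a nonzero holomorphic $1$-form, so it has a nonzero period over some loop.
The tube over this loop is a $2$-cycle in $W_u$ which bounds in $\X_u$, and $\omega_u/g_u$ has nonzero integral over it.
So $\varphi(g_u\omega_u)=[\omega_u/g_u]$ does not extend to $\X_u$, a contradiction.
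\end{proof}

\subsection{The second node}

Let $Z_2$ be the exceptional curve over $q_2$, and let $\xi'$ be the cycle supported on $Z_0+Z_2$ which is defined like $\xi$.
Both $\xi$ and $\xi'$ are defined over an irreducible component $S$ of the cover of $\tilde{U}$
that labels the branches over $q_1$ and over $q_2$.

\begin{proposition}\label{prop: rank 2}
For $3\leq r\leq18$ and very general $u\in S$, the classes $(\xi_u)_{ind}$ and $(\xi'_u)_{ind}$ are linearly independent over $\Z$.
\end{proposition}

\begin{proof}
There are only countably many relations to exclude, so fix $(m,n)\ne(0,0)$.
The cycle $(1-\iota_{\ast})(m\xi+n\xi')$ is supported on $Z=Z_0+Z_1+Z_2$, and its function on $Z_1$ or on $Z_2$ is nonconstant.
Since $Z_u$ is the pullback of $L$, we have $h^0(\mathcal{O}(2Z_u))=6$.
For $r\leq14$ we therefore conclude by Theorem \ref{thm: criterion}, exactly as in the proof of Theorem \ref{thm: nontrivial}.

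Let $r\geq15$.
Then $B$ consists of the four lines through $q_1$ or $q_2$ and a conic $G=0$, which is $Q$ or $L_3+L_6$.
In coordinates on $L$ with $q_1=(0,1)$ and $q_2=(1,0)$, the equation of $B$ restricts to $c\,x^2y^2G(x,y)$ with $c\ne0$.
The branches over $q_i$ correspond to the square roots of $c\,G(q_i)$.
If only $Q$ or $L_3$ varies, $G(q_1)/G(q_2)$ is a quotient of two non-proportional linear forms in its coefficients.
So this ratio is not a square on $\tilde{U}$,
and some covering transformation $\tau$ of $S\to\tilde{U}$ exchanges the branches over exactly one of $q_1,q_2$.

Take $k$ and $\Sigma$ as in the proof of Lemma \ref{lem: spread}, with $\tau$ also defined over $k$.
Suppose that $m\xi_u+n\xi'_u$ is decomposable for some $u\notin\Sigma$.
All fibers outside $\Sigma$ are isomorphic as schemes, compatibly with the cycles, so the same relation holds at $\tau(u)$.
This means that $m\xi_u-n\xi'_u$ is decomposable, and hence so are $2m\xi_u$ and $2n\xi'_u$.
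For very general $u$ this contradicts Theorem \ref{thm: nontrivial} or Proposition \ref{prop: 18},
which apply to $\xi'$ as well as to $\xi$.
\end{proof}

\end{document}
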